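# Monitoring All Linear-Arithmetic Temporal Properties up to a Relative Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anticipatory monitor reports whether a finite trace satisfies a property, and whether some continuation can change this. For LTL on finite traces with linear arithmetic and lookahead, the task is undecidable, and the known solvable cases restrict the constraints or their dependencies. We show that the entire logic can be monitored up to any relative tolerance δ > 0 in the coefficients, with no bound on the values or on the length of continuations. The monitor's permanent verdicts are exactly correct. Each of its other verdicts is backed by a continuation that is correct up to δ. Such a continuation can be found within a horizon linear in the bit size of the last event, and for a fixed property and tolerance the monitor is a finite lookup table. The proof rests on a rescaling theorem for counter systems with transfers. The problem becomes undecidable again if squaring is allowed, or if the equations v′ = v are exempt from the tolerance.

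## 1 Introduction

When a system cannot be inspected, its executions can still be checked at runtime. A monitor is most useful if it is *anticipatory*, that is, if it reports a violation as soon as no continuation can repair it. Bauer, Leucker, and Schallhart (2010) capture this with four verdicts: current or permanent satisfaction, and current or permanent violation.

Felli, Montali, Patrizi, and Winkler (2023) study these verdicts for ALTL$_f$. This logic extends LTL on finite traces with linear constraints that relate the values of variables at different instants. They prove that monitoring is undecidable, and that it is solvable for properties with a *finite summary*. Their solvable classes allow only order comparisons, only periodicity constraints, or only bounded chains of dependencies. Constraints that add or scale values at every step fall outside these classes.

**Example 1.** A service can at most double its capacity $x$ in each step, while its reserve $r$ shrinks at least fourfold. It must reach full capacity before the reserve is spent:
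$$\psi=\mathsf G(x'\le 2x\wedge 4r'\le r)\wedge\mathsf F(x\ge1\wedge r\ge1).$$
A first event with $x,r>0$ can be completed iff $2^nx\ge1$ and $r\ge4^n$ for some $n\geq 0$. This region has infinitely many corners, so no linear formula describes it.

Now let $x=1/1000$ and $r=5000$. Even if every coefficient may be off by 1% at every step, the reserve lasts at most six steps, and during these $x<0.08$. Our monitor with tolerance 1% therefore reports a permanent violation at the first event.

Work on exact reasoning has identified further decidable fragments (Demri and D'Souza 2007; Geatti et al. 2023; Gianola, Montali, and Winkler 2026) and alternative monitor constructions (Winkler et al. 2026). We follow a different idea: a small perturbation can remove undecidability. This is known for bounded state spaces (Fränzle 1999; Asarin and Bouajjani 2001) and for bounded quantifiers (Gao, Avigad, and Clarke 2012), where compactness supplies a finite approximation.

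Unbounded spaces are harder. Turing machines can be simulated despite absolute errors (Graça, Campagnolo, and Buescu 2008), and despite floating-point rounding with unbounded exponents (Lefaucheux et al. 2023). There are positive results for special models, such as a single linear map (D'Costa et al. 2021). The closest in method is the approximate comparison of distance automata by Colcombet and Daviaud (2013), which approximates weights relative to the length of a word. Here constraints must be respected on all time scales at once. Our notion of tolerance is the componentwise backward error of Oettli and Prager (1964).

The contributions are as follows.

1. We translate every property, on a logarithmic scale, into a counter system with transfers.
2. We prove that runs of such systems can be replayed at other scales if an arbitrarily small drift is allowed.
3. We obtain a computable horizon and a table-driven monitor for every ALTL$_f$ property and every tolerance. As a consequence, the distance from a permanent verdict is computable.
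4. We show that the result extends neither to quadratic constraints nor to exact storage of values.

Sections 3–6 present these in order. Three auxiliary lemmas are proved in the appendix.

## 2 Preliminaries

Let $V$ be a finite set of variables, each ranging over $\mathbb Z$ or $\mathbb Q$. A *trace* is a finite nonempty sequence of assignments to $V$. The term $v'$ denotes the value of $v$ at the next instant. Longer lookahead is treated in Remark 18.

**Definition 2.** An *atom* is one of the following:

- an inequality $\sum_i a_it_i<0$ or $\sum_i a_it_i\le0$, where the $a_i$ are nonzero rationals and the $t_i$ are distinct terms among $1$, $v$ and $v'$ for $v\in V$;
- a linear congruence or incongruence over integer terms.

*Properties* are built from atoms, $\top$ and $\bot$ with $\wedge$, $\vee$, strong and weak next ($\mathsf X_s,\mathsf X_w$), until, and release.

Equations abbreviate two inequalities. The semantics is the usual one on finite traces, and an atom with a primed variable holds at the last instant. This is ALTL$_f$ in negation normal form. In particular, $\neg\psi$ can be written as a property.

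The *verdict* for $\psi$ after a trace $\tau\models\psi$ is CS if some extension of $\tau$ violates $\psi$, and PS otherwise. For $\tau\not\models\psi$, it is CV if some extension satisfies $\psi$, and PV otherwise. The verdicts CS and CV are *current*, and PS and PV are *permanent*.

**Definition 3.** Let $0\le\delta<1$ be rational. An inequality holds *up to $\delta$* if it holds after replacing each $a_i$ by some $\hat a_i$ with $|\hat a_i-a_i|\le\delta|a_i|$. Congruences are always read exactly.

A *$\delta$-completion* of $\tau$ for $\varphi$ is a finite sequence $\sigma$ of assignments such that $\tau\sigma$ satisfies $\varphi$, where atoms involving an instant of $\sigma$ are read up to $\delta$ and all others exactly. A 0-completion is called *exact*.

**Definition 4.** A *$\delta$-monitor* for $\psi$ is an algorithm that maps each trace $\tau$ to a verdict, and is always right about whether $\tau\models\psi$. Let $\varphi=\neg\psi$ if $\tau\models\psi$, and $\varphi=\psi$ otherwise. We require:

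- if the output is permanent, then $\tau$ has no exact completion for $\varphi$;
- if the output is current, then $\tau$ has a $\delta$-completion for $\varphi$.

The tolerance is available at every future step, so errors can accumulate along a completion. For instance, $\mathsf G(v'=v)$ lets $v$ drift. Section 6 shows that this cannot be avoided in general.

We write $\|\alpha\|$ for the maximum of $\bigl|\log_2|\alpha(v)|\bigr|$ over the nonzero values of an assignment $\alpha$, or 0 if there are none. For vectors, $|\cdot|$ is the $\ell_1$-norm, which we also call *mass*.

## 3 Automata for properties

Treat atoms as propositions, and postpone those with primes by one instant. The standard construction (De Giacomo and Vardi 2013) then gives a nondeterministic automaton $\mathcal A_\varphi$ whose transitions are labelled by conjunctions of atoms over two consecutive assignments.

We say that $\mathcal A$ *accepts from $(q,\alpha)$ up to $\delta$* if there is a path from $q$ to a final state whose labels hold up to $\delta$ along some sequence of assignments following $\alpha$. Atoms occur only positively in $\varphi$. Hence a trace $\tau$ ending in $\alpha$ has a $\delta$-completion iff $\mathcal A_\varphi$ accepts up to $\delta$ from $(q,\alpha)$, for some state $q$ reached by reading $\tau$ exactly.

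Up to a relative error, an inequality depends only on signs and on approximate ratios of values. We therefore sort the values by magnitude and keep the gaps between their logarithms in counters. Introducing a value splits a gap, and forgetting a value merges two gaps. This leads to the following model.

**Definition 5.** A *transfer system* of dimension $d$ has finitely many states and finitely many transitions $(q,a,E,b,q')$, where $a,b\in\mathbb N^d$ and $E\subseteq\{0,\dots,d\}^2$. The transition allows a *step* from $x\in\mathbb R_{\ge0}^d$ to $y\in\mathbb R_{\ge0}^d$ if some flow $f\colon E\to\mathbb R_{\ge0}$ satisfies
$$x_i=a_i+\sum_{j:(i,j)\in E} f_{ij},\qquad y_j=b_j+\sum_{i:(i,j)\in E} f_{ij}$$
for all counters $i,j\in\{1,\dots,d\}$. The index 0 is an unlimited *reservoir*. The system is *closed* if no $E$ mentions 0.

**Definition 6.** An *$\varepsilon$-run* from $(q,c)$ to $(q',c')$ is a sequence of steps $x_t\to y_t$, for $1\le t\le n$, along a path from $q$ to $q'$. We require that all its *jumps* $|c-x_1|$, $|y_t-x_{t+1}|$ and $|y_n-c'|$ are at most $\varepsilon$. An *exact run* is a 0-run with integer flows.

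**Lemma 7.** From $\mathcal A$ and $\delta>0$ one can construct a transfer system with a state *end*, and two polynomial-time maps on assignments: $\mathrm{desc}$, with finite range, and $\mathrm{gaps}$, with values in $\mathbb N^d$. The mass of $\mathrm{gaps}(\alpha)$ is at most a computable multiple of $1+\|\alpha\|$. Writing $\langle q,\alpha\rangle=((q,\mathrm{desc}(\alpha)),\mathrm{gaps}(\alpha))$, we have:

(a) If $\mathcal A$ accepts exactly from $(q,\alpha)$, there are exact runs of every sufficiently large length from $\langle q,\alpha\rangle$ to $(\mathit{end},0)$.

(b) If there is a 1-run of length $n$ from $\langle q,\alpha\rangle$ to $(\mathit{end},0)$, then $\mathcal A$ accepts from $(q,\alpha)$ up to $\delta$ in at most $n$ steps.

## 4 Rescaling runs

Closed transfer systems can test a counter for zero, so their exact reachability problem is undecidable. We show that, with drift, only a finite amount of information about the endpoints of a run matters.

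Let $[z]_K$ denote $z$ truncated to the interval $[-K,K]$.

**Definition 8.** Let $x,y$ be nonnegative tuples of equal length. Put $u_i=\ln(1+x_i)$, $v_i=\ln(1+y_i)$ and $u_0=v_0=0$. We write $x\approx_Ky$ if
$$\bigl|[u_i-u_j]_K-[v_i-v_j]_K\bigr|\le1/K\quad\text{for all }i,j\ge0.$$
The *$K$-shape* of $x$ is the list of the integers $\lfloor[u_i-u_j]_K/\ln(1+1/K)\rfloor$.

There are finitely many $K$-shapes in each dimension, and equal shapes imply $\approx_K$. Also, $x\approx_{2K}y\approx_{2K}z$ implies $x\approx_Kz$.

**Lemma 9.**

(a) If $x\approx_{8K}y$ and $z\ge0$, then $(x,z)\approx_K(y,\tilde z)$ for some $\tilde z\ge0$. Given $i$ with $z\le x_i$, one can take $\tilde z\le y_i$, with equality if $z=x_i$.

(b) Let $x\approx_{3K+2B}y$. Append pairs of entries whose logarithms have the form $u_i+o$ and $v_i+\tilde o$, where $|o|,|\tilde o|\le B$ and $|o-\tilde o|\le1/(3K)$. The extended tuples are related by $\approx_K$.

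(c) Fix $d$, $M$, $B$ and $\eta>0$, and let $K$ be large enough. If $(c,T)\approx_K(\tilde c,\tilde T)$, $T\ge1$ and $|c|\le MT$, then $|\tilde c-(\tilde T/T)c|\le\eta\tilde T$. If moreover $\min(T,\tilde T)\le B$, then $|\tilde c-c|+|\tilde T-T|\le\eta$.

For the induction, we give each transition a *weight* in $\mathbb Z^m$ whose first coordinate is 1. The weight $w(\rho)$ of a run is the sum of the weights of its transitions, so its first coordinate is the length. Let $\Delta\ge1$ bound $|a|+|b|$ over all transitions.

**Theorem 10 (Rescaling).** Given a weighted transfer system, $M\ge1$ and $0<\varepsilon\le1$, one can compute $K$ with the following property. Let $\rho$ be an exact run of length $T\ge1$ from $(q,c)$ to $(q',c')$, with $|c|,|c'|\le MT$. Suppose that
$$(c,T)\approx_K(\tilde c,\tilde T)\quad\text{and}\quad(c',T)\approx_K(\tilde c',\tilde T),$$
and put $s=\tilde T/T$. Then there is an $\varepsilon$-run $\tilde\rho$ from $(q,\tilde c)$ to $(q',\tilde c')$, of some length $n$, such that:

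- (R1) $|w(\tilde\rho)-s\,w(\rho)|\le\varepsilon\tilde T$, and in particular $|n-\tilde T|\le\varepsilon\tilde T$;
- (R2) every vector in $\tilde\rho$ has mass at most $|\tilde c|+|\tilde c'|+(2\Delta+1)n$.

The two endpoints are rescaled independently of each other. For closed systems, (R2) holds automatically.

The proof passes from closed systems of dimension $d-1$ to all systems of dimension $d-1$ (Lemma 11). From there it passes to short runs of closed systems of dimension $d$ (Lemma 12), and finally to all their runs. Every constant chosen along the way is computable from those chosen before it, and none depends on $\rho$.

We view an exact run as moving unit *tokens*. A token is present initially, is created by some $b$, or comes from the reservoir. It survives to the end, is consumed by some $a$, or goes to the reservoir.

**Lemma 11.** If Theorem 10 holds for closed systems of dimension $d$, it holds for all systems of dimension $d$.

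*Proof.* Along a sequence of transitions, the sets $E$ form a layered graph. Call a counter *fed* at an instant if a path from the reservoir leads to it. Call it *drained* if a path leads from it to the reservoir.

We build a closed system with states $(q,X,Y)$, where $X$ and $Y$ are the fed and the drained counters. A transition $(q,a,E,b,q')$ gives transitions of the same weight from $(q,X,Y)$ to $(q',X',Y')$, whenever $X'$ is the set of counters that are $E$-successors of $X\cup\{0\}$ and $Y$ is the set of counters that are $E$-predecessors of $Y'\cup\{0\}$. These transitions omit the reservoir edges. They may lower $a$ on $X$ and lower $b$ on $Y'$ in any way.

Delete from $\rho$ all tokens that come from or go to the reservoir. This leaves an exact run of the closed system that starts with $X=\emptyset$ and ends with $Y=\emptyset$. Its endpoints satisfy $c^\circ\le c$ and $c'^\circ\le c'$, with differences only on drained and on fed counters, respectively.

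By Lemma 9(a), applied $d$ times at each end, choose corresponding vectors $\tilde c^\circ\le\tilde c$ and $\tilde c'^\circ\le\tilde c'$. The differences again lie only on those counters. Rescale the closed run to these endpoints.

In the resulting run, supply every omitted decrement, and the vector $\tilde c'-\tilde c'^\circ$, along paths from the reservoir. Send every omitted increment, and the vector $\tilde c-\tilde c^\circ$, along paths to the reservoir. The sets $X$ and $Y$ guarantee that the paths exist. No jump changes. The closed run has mass at most $|\tilde c^\circ|+(\Delta+1)n$, and we add at most $|\tilde c|-|\tilde c^\circ|+|\tilde c'|+\Delta n$. This gives (R2). ∎

If a run is short compared with its mass, then some large group of tokens can stay together throughout. That group can serve as a reservoir, which saves one dimension.

**Lemma 12.** Suppose Theorem 10 holds in dimension $d-1$. There is a constant $D\ge2\Delta$, depending only on $d$ and $\Delta$, such that the theorem holds for closed systems of dimension $d$ and runs with $DT\le|c|$.

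*Proof.* Let $F_{ij}$ count the tokens that start in counter $i$ and end in counter $j$. Put $F^+_{ij}=\max(F_{ij}-T,0)$. At most $\Delta T$ tokens are consumed, so some pair $(i^*,j^*)$ has
$$F^*:=F^+_{i^*j^*}\ge\bigl((D-\Delta)/d^2-1\bigr)T.$$
Fix the sequence of counters visited by one token of this kind, and call it the *route*.

Remove $F^+_{ij}$ tokens of each kind. This leaves an exact run $\rho^\circ$ whose endpoints $c^\circ,c'^\circ$ have mass at most $(\Delta+d^2)T$. Define $\tilde c^\circ$ by subtracting the row sums of $sF^+$ from $\tilde c$, and $\tilde c'^\circ$ by subtracting its column sums from $\tilde c'$.

Let $\eta$ be small compared with $\varepsilon$. For large $K$, Lemma 9(c) gives $|\tilde c^\circ-sc^\circ|\le\eta\tilde T$, and this error can be made as small as we wish. Every coordinate that was changed lies between $T$ and $(\Delta+d^2)T$ in $c^\circ$. By Lemma 9(b,c), we thus have $(c^\circ,T)\approx_{K'}(\tilde c^\circ,\tilde T)$ for any prescribed $K'$, once $K$ is large enough. The same holds at the other end.

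Now define a system of dimension $d-1$. Its state records the original state, the current counter of a route, and the relation "counter $i$ at time 0 has a path to counter $j$ now". A transition advances the route along an edge of $E$, and treats the route counter as the reservoir. We add the weight coordinate $|b|-|a|$ of the original transition.

The run $\rho^\circ$ induces an exact run of this system. Rescale it to an $\eta$-run between $\tilde c^\circ$ and $\tilde c'^\circ$, with coordinates $i^*$ and $j^*$ omitted, respectively. Its length $n$ lies between $\tilde T/2$ and $2\tilde T$. By (R2), its masses are at most $Z\tilde T$, where $Z$ depends only on $d$ and $\Delta$.

We reinsert the route counter by prescribing the total mass. It is $\mu_t$ before step $t$ and $\mu_t+|b_t|-|a_t|$ after it, where
$$\mu_1=|\tilde c^\circ|+sF^*,\qquad \mu_{t+1}=\mu_t+|b_t|-|a_t|+\xi.$$
Choose $\xi$ so that $\mu_{n+1}=|\tilde c'^\circ|+sF^*$. The added weight coordinate of $\rho^\circ$ equals $|c'^\circ|-|c^\circ|$. So (R1) gives $|n\xi|\le3\eta\tilde T$, and hence $|\xi|\le6\eta$.

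The route counter receives the mass not held by the other counters. All jumps are then at most $8\eta$. In step $t$, put on the route edge whatever flow makes the total flow equal to $\mu_t-|a_t|$. This satisfies both equations for the route counter. That flow is at least
$$sF^*-(\Delta+1)n-2Z\tilde T-\Delta,$$
which is nonnegative for a suitable $D=D(d,\Delta)$, since $\tilde T\ge1/2$.

Finally, for every other pair $(i,j)$ with $F^+_{ij}>0$, add $sF^+_{ij}$ along a path from $i$ to $j$. Such a path exists because the final state records the same path relation as for $\rho$. The result is the required run. ∎

A general run is a sequence of short runs, each of which can be replayed at other scales. We describe this by walks in which the scale acts as a single counter.

Fix $1<\beta\le2$ and integers $L,N$. A *node* is a pair $(p,k)$ of one of $N$ labels and a *level* $k\in\mathbb N$. It is *high* if $k\ge L$, and *ground* otherwise. An *edge* joins two nodes whose levels differ by at most $N$, and carries a weight $\omega\in\mathbb R^m$. The first coordinate of $\omega$ is its *time*. For an edge starting at level $k$, we require that the time lies in $[\beta^k/N,\,N\beta^k]$ and that $|\omega|$ is at most $N$ times the time.

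An *$r$-variant* of an edge between high nodes is obtained in two steps. First add an integer $j$ to both levels and multiply the weight by $\beta^j$. Then change each level by at most $r$. Both resulting nodes must be high.

For tuples over $\mathbb N$, write $\equiv_C$ if, after prepending 0 to both, corresponding differences agree when truncated to $[-C,C]$.

**Lemma 13.** Given $\beta,L,N,m$ and $\varepsilon>0$, one can compute $C\ge L$ with the following property. Let a walk from $(p,k)$ to $(p',k')$ have weight $\omega$ and time in $[\beta^h,\beta^{h+1})$. Suppose that $h,\tilde h\ge C$ and
$$(k,h)\equiv_C(\tilde k,\tilde h),\qquad(k',h)\equiv_C(\tilde k',\tilde h).$$
Then its edges and their 2-variants contain a walk from $(p,\tilde k)$ to $(p',\tilde k')$ whose weight is within $\varepsilon\beta^{\tilde h}$ of $\beta^{\tilde h-h}\omega$.

*Proof of Theorem 10.* We use induction on $d$. By Lemma 11, we may assume that the system is closed. For $d\ge1$, take $D$ from Lemma 12. For $d=0$, take $D=2\Delta$; all nodes below are then ground, and Lemma 12 is not used.

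*Segments.* Cut $\rho$ into segments as follows. At mass $G$, take all remaining steps if there are at most $G/D$ of them. Otherwise take $\max(1,\lfloor G/2D\rfloor)$ steps.

There is a constant $M'$ such that a segment of length $t$ starting at mass $G$ satisfies
$$(1+G)/M'\le t\le1+G.$$
Only the last segment needs comment. If it is all of $\rho$, use $|c|\le MT$. Otherwise, let its predecessor start at mass $G'$. Then $G\le2G'+\Delta$, and either $G'<2D$ or $t>G'/2D$.

Along a segment, one plus the mass changes by a bounded factor. If $G\ge D$, then $Dt\le G$, so Lemma 12 applies to the segment.

*Constants.* Let $\varepsilon_1$ be small compared with $\varepsilon$ divided by the largest norm of a transition weight. Take $K_1$ from Lemma 12 for $M'+\Delta$ and $\varepsilon_1$. Choose $\beta>1$ with $\ln\beta\le\min(\varepsilon_1,1/(30K_1))$. Then choose $K_2$ large, and then $L$ large.

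*The walk.* The level of a vector $x$ is $\lfloor\log_\beta(1+\max x)\rfloor$. Label a configuration of level below $L$ by itself. Label any other configuration by its state and $K_2$-shape. For a suitable $N$, the segments of $\rho$ form a walk as in Lemma 13.

For a high vector, the sorted list of the numbers $0,\ln(1+x_1),\dots,\ln(1+x_d)$ has a consecutive difference of at least $K_2$. Resizing such differences, while keeping them at least $K_2$, preserves the shape. So the shape occurs at every level $\ge L$. Fix a representative real vector for each high node. A ground node represents itself.

*Realizing edges.* Consider a segment of length $t$ from $z$ to $z'$ with at least one high end. Consider either its own edge, with $j=0$, or a 2-variant with shift $j$. Let $x\approx_{K_2/2}z$ and $y\approx_{K_2/2}z'$ have levels within 5 of the shifted levels of $z$ and $z'$.

The offset $\ln(1+t)-\ln(1+\max z)$ is bounded independently of $K_2$ and $L$. The offset $\ln(1+\beta^jt)-\ln(1+\max x)$ differs from it by at most $7\ln\beta$, because either $j=0$ or both $t$ and $\beta^jt$ are large. By Lemma 9(b), $(z,t)\approx_{K_1}(x,\beta^jt)$, and likewise $(z',t)\approx_{K_1}(y,\beta^jt)$.

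Lemma 12 now gives an $\varepsilon_1$-run from $x$ to $y$. Its weight differs from that of the edge by at most $\varepsilon_1$ times the time of the edge. In particular, this applies to the representatives of the two nodes. An edge with two ground ends is realized by the segment itself.

*Assembly.* Take $C$ from Lemma 13 for $\varepsilon_1$, with $C>\log_\beta(1+M)+1$, and finally take $K$ large. Put $h=\lfloor\log_\beta T\rfloor$ and $\tilde h=\lfloor\log_\beta\tilde T\rfloor$. If $\min(h,\tilde h)<2C$, then by Lemma 9(c) the run $\rho$ itself works, with small jumps at its ends.

Otherwise, let $k$ be the level of $c$, so that $k<h+C$. Define $\tilde k$ as follows:

- $\tilde k=k$ if $k<C$;
- $\tilde k=k+\tilde h-h$ if $k>h-C$;
- otherwise $\tilde k$ is the level of $\tilde c$, truncated to $[C,\tilde h-C]$.

Then $(k,h)\equiv_C(\tilde k,\tilde h)$, and $\tilde k$ is within 3 of the level of $\tilde c$. Define $\tilde k'$ in the same way.

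Apply Lemma 13, and realize each edge of the new walk between the representatives of its nodes. If the first node is high, use $\tilde c$ in place of its representative. If it is ground, then $|\tilde c-c|\le\varepsilon_1$, and we start with a jump. Treat the last node in the same way.

The concatenation is a $2\varepsilon_1$-run. The new walk has time at most $3\tilde T$, and $\beta^{\tilde h-h}$ is within a factor $\beta$ of $s$. Hence (R1) holds by the choice of $\varepsilon_1$. ∎

## 5 Monitoring properties up to a tolerance

We now carry the rescaling theorem back to automata.

**Lemma 14.** From $\mathcal A$ and $\delta>0$ one can construct a number $H$ and a polynomial-time map with finite range, the *profile* of an assignment, with the following property. If $\mathcal A$ accepts exactly from $(q,\alpha)$, and $\tilde\alpha$ has the same profile as $\alpha$, then $\mathcal A$ accepts from $(q,\tilde\alpha)$ up to $\delta$ within $H(1+\|\tilde\alpha\|)$ steps.

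*Proof.* Take the system of Lemma 7, with length as its only weight. Take $K$ from Theorem 10 for $M=\varepsilon=1$. The profile of $\alpha$ consists of $\mathrm{desc}(\alpha)$ and the $K$-shape of $\mathrm{gaps}(\alpha)$.

Let $c=\mathrm{gaps}(\alpha)$ and $\tilde c=\mathrm{gaps}(\tilde\alpha)$. By Lemma 7(a), there is an exact run to $(\mathit{end},0)$ whose length $T$ satisfies $T\ge|c|$ and $1+T\ge e^K(1+\max c)$. Put $1+\tilde T=e^K(1+\max\tilde c)$. Then $(c,T)\approx_K(\tilde c,\tilde T)$ and $(0,T)\approx_K(0,\tilde T)$.

Theorem 10 gives a 1-run of length at most $2\tilde T$ from $\langle q,\tilde\alpha\rangle$ to $(\mathit{end},0)$. Now apply Lemma 7(b) and the bound on the mass of $\tilde c$. ∎

The case $\tilde\alpha=\alpha$ shows that a bounded search suffices.

**Theorem 15 (Horizon).** From a property $\varphi$ and $\delta>0$ one can compute $H$ such that the following holds. If a trace ending in $\alpha$ has an exact completion for $\varphi$, of any length, then it has a $\delta$-completion of length at most $H(1+\|\alpha\|)$.

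The linear dependence on $\|\alpha\|$ is optimal, since Example 1 needs $\Omega(\log(1/x))$ steps.

To build a monitor we use a second automaton. An inequality holds up to $\delta$ iff it holds for one of the finitely many choices $\hat a_i=(1\pm\delta)a_i$. Hence there is an automaton $\mathcal A^\delta$ whose exact acceptance is acceptance of $\mathcal A$ up to $\delta$.

Apply Lemma 14, with tolerance $\delta/3$, both to $\mathcal A_\varphi$ and to $\mathcal A_\varphi^{\delta/3}$. This gives two profiles. Let $H$ be the constant from the first application, and fix an enumeration of all assignments.

> **procedure** MONITOR($\psi,\delta,\tau$)
>
> 1. Let $\varphi=\neg\psi$ if $\tau\models\psi$, and $\varphi=\psi$ otherwise.
> 2. Let $Q$ be the set of states of $\mathcal A_\varphi$ reached by reading $\tau$ exactly. Let $\alpha$ be the last assignment of $\tau$.
> 3. Let $\alpha_0$ be the first assignment with the same two profiles as $\alpha$.
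> 4. Test whether $\mathcal A_\varphi$ accepts from $(q,\alpha_0)$ up to $\delta/3$ within $H(1+\|\alpha_0\|)$ steps, for some $q\in Q$.
> 5. Return the current verdict (CS or CV) if so, and the permanent one (PS or PV) otherwise.

**Theorem 16 (Main theorem).** For every ALTL$_f$ property $\psi$ and every rational $0<\delta<1$, MONITOR is a $\delta$-monitor. For fixed $\psi$ and $\delta$, its verdict is given by a finite table indexed by automaton states and profiles. It processes each event in time polynomial in the size of the last two assignments.

*Proof.* The test in line 4 is a satisfiability problem of linear arithmetic, so the procedure terminates.

Suppose $\tau$ has an exact completion for $\varphi$. Then $\mathcal A_\varphi$ accepts exactly from $(q,\alpha)$ for some $q\in Q$. By Lemma 14 for the first profile, the test succeeds. So permanent verdicts are correct.

Suppose the test succeeds for $q$. Then $\mathcal A_\varphi^{\delta/3}$ accepts exactly from $(q,\alpha_0)$. By Lemma 14 for the second profile, it accepts from $(q,\alpha)$ up to $\delta/3$. Since $(1+\delta/3)^2-1\le\delta$, the trace $\tau$ has a $\delta$-completion.

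Lines 3 and 4 depend only on $\varphi$, $Q$ and the profiles. These take finitely many values, so the results can be cached. What remains at each event is to update the state sets of $\mathcal A_\psi$ and $\mathcal A_{\neg\psi}$ and to compute the profiles. ∎

Let $\varphi$ be as in line 1. The *margin* of $\psi$ after $\tau$ is the infimum of those $\delta$ for which $\tau$ has a $\delta$-completion for $\varphi$, or 1 if there are none.

**Corollary 17.** The margin is computable to any precision from $\psi$ and $\tau$. Moreover, one algorithm computes the exact verdict on all inputs, except that it diverges when the verdict is permanent and the margin is 0.

*Proof.* Apply Lemma 14 to $\mathcal A_\varphi^\delta$ with a small tolerance $\eta$, and run the bounded test. It shows either that there is no $\delta$-completion, or that there is a $(\delta+2\eta)$-completion. Doing this on a grid of values $\delta$ approximates the margin. For the second claim, run the $2^{-n}$-monitors for $n=1,2,\dots$ until one gives a permanent verdict, and search for an exact completion in parallel. ∎

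**Remark 18.** Three extensions follow directly.

- *Longer lookahead.* Store past values in extra variables, using equations and, for integers, congruences that preserve the relevant residues. A value is copied only boundedly often before it is used. So a smaller tolerance for the new property yields tolerance $\delta$ for the original one.
- *Exact order constraints.* Rational variables that occur only in comparisons with each other and with constants can be exempt from the tolerance. Put their order type into the automaton state. By density, every consistent sequence of order types is realized exactly.
- *Satisfiability and model checking.* Monitoring $\mathsf X_s\psi$ after one event decides satisfiability of $\psi$ up to $\delta$. This includes reachability in every transition system defined by linear arithmetic.

## 6 Limits of solvability

One might expect any relative error to destroy the ability to count. This is false, even for slightly stronger models.

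**Theorem 19.** Fix $0<\delta\le1/10$. There is no algorithm that produces a $\delta$-monitor for every property in either of these cases:

(a) equations $v'=u^2$ are allowed as well, and are read up to $\delta$;

(b) all atoms are linear, but the equations $v'=v$ are read exactly.

*Proof.* A finite program over numeric registers can be written as a property saying that the trace follows the program and reaches its last location. We encode locations by signs of variables, which the tolerance does not affect.

It suffices to simulate a two-counter machine so that *every* execution up to $\delta$ follows the machine faithfully. Then the initial one-event trace has an exact completion if the machine halts, and no $\delta$-completion otherwise. Halting is undecidable (Minsky 1967).

(a) We only use that each operation changes the registers as intended, up to a fixed factor. Start with $x_1=x_2=z=2^U$. For each machine instruction, square $z$ three times. Square $x_i$ once, three times or five times, according to whether counter $i$ is decremented, kept or incremented.

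Without errors, $\log_2\log_2x_i-\log_2\log_2z$ is twice the value of counter $i$. With errors, each instruction adds a bounded error to $\log_2x_i$ and to $\log_2z$. For large $U$, these logarithms are at least $1.5^tU$ after $t$ instructions. The errors in the double logarithms therefore sum to $O(1/U)$, which we make smaller than $1/10$. The comparison $x_i<z^2$ is then a correct zero test, despite its own error.

(b) Run the program of (a), with a register of value $x$ representing the number $\log_2x$. The loop "$i:=1$; while $i<x$ do $i:=2i$" runs $\Theta(\log x)$ times. This is because $x$ is stored exactly, and each doubling multiplies $i$ by a factor between 1.6 and 2.5.

Nest two such loops, and double a register $y$, initially 1, in the inner one. Then $\log_2y$ is within a fixed factor of $(\log_2x)^2$. Copies and comparisons change the represented numbers by a bounded additive amount, and idle registers do not change. So the analysis of (a) applies. ∎

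## 7 Conclusions

Every ALTL$_f$ property has sound anticipatory monitors that are complete up to an arbitrarily small relative error. Undecidability is thus confined to permanent verdicts of margin zero.

**Implementation.** The procedure has not been implemented. Its constants come from a nested induction and are far too large for direct use. We claim no complexity bound in terms of $\psi$ and $\delta$.

**Future work.** The main open question is the true size of the horizon $H$. It would also be useful to extract short certificates of permanent verdicts, and to combine the tolerance with the database constraints of Gianola, Montali, and Winkler (2026).

## Appendix

### A.1 Automata

*Proof of Lemma 7.* Let $d=|V|$, and let $\kappa$ be a common multiple of all moduli. Choose a small rational $\gamma>0$ and put $B=\lceil4\kappa/\gamma\rceil$. Then choose a large integer $\Lambda\ge\log_{1+\gamma}B+2d+2$. The *exponent* of $x\ne0$ is $\lfloor\log_{1+\gamma}|x|\rfloor$.

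The *items* of an assignment are the constant 1 and its nonzero variables. Sort them by exponent, breaking ties in a fixed way. Let $\mathrm{gaps}(\alpha)$ list the differences of consecutive exponents, padded with zeros. Let $\mathrm{desc}(\alpha)$ record:

- all signs, and the order of the items;
- the residues modulo $\kappa$ of the integer variables;
- which integer variables are *small*, meaning at most $B$ in absolute value, together with their values.

A *pattern* consists of an old and a new descriptor, a merge of their two orders in which the constant 1 is shared, and a number $g\in\{0,\dots,\Lambda\}$ for each two consecutive items. Such a difference is *long* if $g=\Lambda$. Every pair of assignments has a pattern, obtained by truncating differences of exponents at $\Lambda$.

A pair of assignments *fits* a pattern if it has the recorded signs, residues and small variables with their values, and if, for consecutive items, the difference of $\log_{1+\gamma}|\cdot|$ is within 1 of $g$. For a long difference we only require that it is at least $\Lambda-1$. Every pair fits its own pattern. Fitting is expressible in linear arithmetic. So we can decide whether a transition of $\mathcal A$ and a pattern have a *witness*, meaning a pair that fits the pattern and satisfies the label.

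For each transition and pattern with a witness, we create a transition of the transfer system. Each difference in the merged order lies in one old gap $i$ and one new gap $j$, where the index is 0 if it lies outside the range of the respective items. It contributes $g$ to $a_i$ if $i\neq0$, and to $b_j$ if $j\neq0$. If it is long, we put $(i,j)$ into $E$.

The steps of this transition are exactly the pairs of gap vectors obtained by giving real values $\ge\Lambda$ to the long differences. From final states, we add a transition to *end* that empties all counters into the reservoir. At *end* we add an idle loop. This proves (a).

For (b), each step of the 1-run before *end* assigns real exponents to its merged items, with exponent 0 for the constant. Define $\alpha_t$ from the new items of step $t$ and the recorded signs, as follows.

- A rational variable of exponent $e$ gets a magnitude within a factor $1+\gamma$ of $(1+\gamma)^e$.
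- A small integer variable gets its recorded value. If this is nonzero, the witness shows that no long difference separates it from the constant. Hence its logarithm to base $1+\gamma$ is within $2d$ of $e$.
- For any other integer variable, the witness shows that $(1+\gamma)^e\ge B/2$. Rounding into the recorded residue class therefore changes the magnitude by a factor of at most $1+\gamma$.

Put $\alpha_0=\alpha$. Jumps are at most 1, so the exponents of the old items of step $t$ are within 1 of those used for $\alpha_{t-1}$. Thus $(\alpha_{t-1},\alpha_t)$ has the signs and residues of the witness. Its consecutive logarithmic differences are within $O(d)$ of the recorded ones, or at least $\Lambda-O(d)$ if long.

It follows that each ratio of two items either agrees with that of the witness up to a factor $(1+\gamma)^{O(d^2)}$, or lies beyond $(1+\gamma)^{\pm(\Lambda-O(d^2))}$ on the same side in both pairs.

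All congruences of the label hold, since the residues agree. Consider an inequality $\sum a_it_i\odot0$ of the label. If all its terms vanish in the witness, they vanish in our pair too. Otherwise, divide the terms by $\max_i|t_i|$, separately in each pair.

For $\gamma$ small and then $\Lambda$ large, the two normalized sums differ by less than $\delta\min_i|a_i|$. In our pair, some normalized term has absolute value 1. Changing its coefficient by a relative amount of at most $\delta$ makes the two sums equal. So the inequality holds up to $\delta$. ∎

### A.2 Rescaling

*Proof of Lemma 9.* (a) Let $u=\ln(1+z)$. If $|u-u_j|\le K$ for some $j\ge0$, put $v=v_j+u-u_j$. Otherwise put $v=K+\max\{v_j:u_j<u\}$. In the second case, the $u_j$ above $u$ exceed those below $u$ by more than $2K$. So the corresponding $v_j$ are at least $v+K-1/(8K)$.

In both cases all truncated differences agree up to $1/(8K)$. Moving $v$ into $[0,\infty)$, or into $[0,v_i]$ if $z\le x_i$, changes it by at most another $1/(8K)$. Take $\tilde z=e^v-1$. If $z=x_i$, simply take $\tilde z=y_i$.

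(b) Each new difference is an old difference plus at most two offsets. After truncation at $K$, the error is at most $1/(3K+2B)+2/(3K)\le1/K$.

(c) As $K\to\infty$, the bounded ratios $(1+c_i)/(1+T)$ and $(1+\tilde c_i)/(1+\tilde T)$ become uniformly close. This gives the first claim when $T$ and $\tilde T$ are both large. If one of them is bounded, compare all entries with $u_0=v_0=0$. This gives the second claim, which implies the first in that case. ∎

The argument for (a) also shows that a relation $\equiv_{2C}$ extends to $\equiv_C$ when one entry is appended.

In what follows, constants in $O(\cdot)$ depend only on $\beta,L,N,m$. We repeatedly use that a simple path or simple cycle below level $\ell$ has time and weight $O(\beta^\ell)$. This holds because it visits at most $N$ nodes on each level.

**Lemma 20.** There is a constant $C_0$ with the following property. If a walk leads from $(p,k)$ to $(p',k')$, and $(k,k')\equiv_{C_0}(\tilde k,\tilde k')$, then its edges and their 1-variants contain a walk from $(p,\tilde k)$ to $(p',\tilde k')$ of time $O(\beta^{\max(\tilde k,\tilde k')})$.

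*Proof.* We make three observations.

(i) *Using 0-variants, any walk from level $k$ to level $k'$ can be kept below $\max(k,k')+O(1)$.* This is hill cutting, as in Valiant and Paterson (1975). Take a shortest such walk, and a highest node on it. Consider the multiples $j$ of $N$ strictly between $\max(k,k',L)+N$ and the peak. For each, take the last node before the peak and the first node after it that have level at most $j$. Record their labels and their distances from $j$.

There are at most $N^4$ records. If $j<j'$ had the same record, we could replace the part between the outer two nodes by the part between the inner two, shifted down by $j'-j$. This would shorten the walk. Symmetrically, a walk through high nodes can be kept high and above $\min(k,k')-O(1)$.

(ii) *There is a constant $C_1\ge L$ such that, if a walk through high nodes rises by more than $N^2$ from label $p$ to label $p'$, then 1-variants lead from $(p,j)$ to $(p',j')$ whenever $j\ge C_1$ and $j'\ge j+C_1$.* On labels, the walk contains a simple cycle with some rise $g\in[1,N^2]$. Go to this cycle by a simple path, traverse it $r$ times, and go to $p'$ by a simple path. With 1-variants, each traversal can rise by $g$ or by $g+1$. So every sufficiently large total rise can be obtained. The level never drops more than $3N^2$ below $j$.

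(iii) *There is a constant $C_2$ such that a walk from $(p,k)$ to $(p',k')$ can be redirected to $(p',j')$ whenever $k',j'\ge k+C_2$.* Keep the walk up to its last node of level at most $k+C_1+N$, and apply (ii) to the rest.

Now take $C_0$ large. By reversing edges, we may assume $k\le k'$. If $k<C_0$, then $\tilde k=k$, and either $\tilde k'=k'$ or (iii) applies. Suppose instead that $k,\tilde k\ge C_0$.

- If the walk visits a ground node, split it there, and apply (iii) and its mirror image.
- If it stays high and $k'-k\ge C_0$, apply (ii).
- If it stays high and $k'-k<C_0$, then $\tilde k'-\tilde k=k'-k$. Shift the high walk given by (i).

Finally, apply (i) to the resulting walk and erase its cycles. ∎

*Proof of Lemma 13.* Let $\theta>0$. We construct a walk with error $O(\theta)\beta^{\tilde h}$, which suffices.

*Top edges.* Choose $P_0$ with $\beta^{-P_0}\le\theta$. Consider $\lceil1/\theta\rceil$ disjoint bands of levels $[h-P,h-P+N)$, for $P=P_0,P_0+N,\dots$. For one of them, the edges starting in the band have total time at most $\theta\beta^{h+1}$. Fix this $P$ and put $\ell=h-P$.

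Call an edge of the walk *top* if it starts at level at least $\ell$. The number of top edges is bounded in terms of $\theta$ and the parameters, and their levels are at most $h+O(1)$.

The other edges form $r$ maximal stretches, all below level $\ell+N$. Every stretch except possibly the first is preceded by an edge starting in the band. Hence $r\beta^\ell=O(\theta)\beta^h$.

*Cycles.* Decompose each stretch into a simple path and simple cycles. The paths have total weight $O(r\beta^\ell)=O(\theta)\beta^h$. By Carathéodory's theorem for cones, the total weight of the cycles equals $\sum_i\lambda_i\,\omega(Z_i)$, for at most $m$ of the cycles $Z_i$ and reals $\lambda_i\ge0$. The first coordinate shows that $\sum_i\lambda_i\,\mathrm{time}(Z_i)\le\beta^{h+1}$.

*Marks.* Mark the following positions on the walk: its two ends, both ends of every top edge, and one visit to a highest node of each $Z_i$.

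We also mark an *anchor*. This is an end of a top edge, or a ground node, if either exists. Otherwise the walk is high and stays below $\ell+N$. For small $\theta$, its time exceeds that of any simple path at these levels, so some node $(p^*,j)$ repeats. The 1-variants of the enclosed cycle lead from $(p^*,j')$ to $(p^*,j'+1)$ and back, for every $j'\ge j$. We insert such a detour up to $(p^*,\ell+N)$ and back, and mark that node as the anchor.

Next we assign new levels to the marks. Extend $(k,h)\equiv_C(\tilde k,\tilde h)$ to the marks up to the anchor. Extend $(k',h)\equiv_C(\tilde k',\tilde h)$ to the marks from the anchor onward. The number of marks is bounded. So for large $C$, both extended relations still hold with any prescribed constant in place of $C$.

Marks within bounded distance of $h$ are then shifted by $\tilde h-h$, and ground marks keep their level. In particular, the two assignments agree on the anchor. Marks of level at most $\ell+N$ receive a level of at most $\tilde h-P+N$.

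*Skeleton.* Shift every top edge by $\tilde h-h$. Join the remaining pairs of consecutive marks using Lemma 20, with $N$ enlarged to accommodate 1-variants. This uses only original edges and 2-variants. There are at most $r+m+1$ such connections, and their total weight is $O(\theta)\beta^{\tilde h}$.

*Reinserting the cycles.* Let the marked node of $Z_i$ have old level $u$ and new level $\tilde u$. If $u=\tilde u$, put $\tilde Z_i=Z_i$.

Otherwise both levels are as large as we wish, by the choice of $C$. Choose $Q\ge1$, depending only on $\theta$ and $\beta$, with $Q\beta^{-Q}\le\theta$. Shift by $\tilde u-u$ the $O(Q)$ edges of $Z_i$ that start at level at least $u-Q$. Join them by Lemma 20 into a closed walk $\tilde Z_i$.

In either case, $\tilde Z_i$ passes through the marked node at its new level, and
$$\bigl|\omega(\tilde Z_i)-\beta^{\tilde u-u}\omega(Z_i)\bigr|=O(\theta)\,\beta^{\tilde u}=O(\theta)\,\beta^{\tilde u-u}\,\mathrm{time}(Z_i).$$

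Insert $\lfloor\lambda_i\beta^{\tilde h-h}\beta^{u-\tilde u}\rfloor$ copies of $\tilde Z_i$ at its mark. Rounding down costs $O(\beta^{\tilde u})=O(\theta)\beta^{\tilde h}$ for each $i$. The displayed errors add up to
$$O(\theta)\,\beta^{\tilde h-h}\sum_i\lambda_i\,\mathrm{time}(Z_i)=O(\theta)\beta^{\tilde h}.$$
The weight of the resulting walk is therefore within $O(\theta)\beta^{\tilde h}$ of $\beta^{\tilde h-h}\omega$. ∎
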